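# A short proof of the quantum Markov limit theorem of Bouten, Gohm, Gough and Nurdin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouten, Gohm, Gough and Nurdin proved that the dynamics of a system coupled to a boson field by an increasingly singular emission, absorption and scattering interaction converges strongly to a Hudson–Parthasarathy evolution. Their proof rests on Gregoratti's description of the singular limit Hamiltonian. We give a direct proof that consists in differentiating one scalar product and never uses that Hamiltonian. It also removes the positivity and smoothness assumptions on the mollifier.

## 1. The theorem

Let $\mathfrak h$ be a Hilbert space and $\mathcal H=\mathfrak h\otimes\Gamma(L^2(\mathbb R))$, where $\Gamma$ denotes boson Fock space. Inner products are linear in the second argument. We write $a(f)$, $a^*(f)$ and $e(f)$ for annihilation operators, creation operators and exponential vectors. The free evolution is the left shift:
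$$\theta_tf=f(\cdot+t),\qquad \Theta_t=\Gamma(\theta_t)=e^{-itP},\qquad P=d\Gamma(i\partial).$$

Let $E_{\alpha\beta}$, $\alpha,\beta\in\{0,1\}$, be bounded operators on $\mathfrak h$ with $E_{\alpha\beta}^*=E_{\beta\alpha}$. Let $g\in L^2(\mathbb R)$ be complex-valued, with support in $[-r,r]$ and $\int g=1$. Put $g_k(x)=kg(kx)$ and
$$H_k=P+B_k,\qquad B_k=E_{11}a^*(g_k)a(g_k)+E_{10}a^*(g_k)+E_{01}a(g_k)+E_{00}.\tag{1}$$
We show in Section 2 that (1) determines a unique self-adjoint operator.

To describe the limit, set
$$\kappa=\int_{\mathbb R}\overline{g(x)}\int_x^\infty g(y)\,dy\,dx .$$
By Fubini's theorem $\kappa+\bar\kappa=1$, so $\kappa=\frac12$ when $g$ is real. Since $i\kappa$ is not real, $R=(1+i\kappa E_{11})^{-1}$ is bounded. Define
$$S=(1-i\bar\kappa E_{11})R,\qquad L=-iRE_{10},\qquad \mathsf H=E_{00}+E_{01}\operatorname{Im}(\kappa R)E_{10}.$$
Then $S$ is unitary and $\mathsf H$ is self-adjoint. Because $R^*S=R$ and $\kappa R+\bar\kappa R^*=R^*R$, the Hudson–Parthasarathy coefficients of this triple are
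$$\begin{aligned}
G_{11}&=S-1=-iRE_{11},& G_{10}&=L=-iRE_{10},\\
G_{01}&=-L^*S=-iE_{01}R,\qquad& G_{00}&=-\tfrac12L^*L-i\mathsf H=-iE_{00}-\kappa E_{01}RE_{10}.
\end{aligned}$$
Since $R=1-i\kappa E_{11}R$, they satisfy
$$G_{\alpha\beta}=-i\,(E_{\alpha\beta}+\kappa E_{\alpha1}G_{1\beta}).\tag{2}$$
Let $V(t)$ be the unitary solution of
$$dV=(G_{11}\,d\Lambda+G_{10}\,dA^*+G_{01}\,dA+G_{00}\,dt)\,V,\qquad V(0)=1.\tag{3}$$

**Theorem.** *For every $T<\infty$ and every $\Phi\in\mathcal H$,*
$$\lim_{k\to\infty}\ \sup_{0\le t\le T}\big\|\big(e^{-itH_k}-\Theta_tV(t)\big)\Phi\big\|=0 .$$

For $0\le g\in C_c^\infty$ this is the main result of [1] (Theorem 10). Indeed $E_{\alpha1}G_{1\beta}=G_{\alpha1}E_{1\beta}$, so (2) with $\kappa=\frac12$ is equation (5) of [1], which defines the limit there. (The explicit formula for $\mathsf H$ in equation (6) of [1] omits the factor $\kappa=\frac12$. Ours agrees with their equation (5) and with [4].) The one-particle theorem and the graph convergence statement of [1] are deduced in Section 4.

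### Previous results

Limits of this kind go back to Accardi, Frigerio and Lu [2]. Chebotarev [4] proved strong convergence for commuting coefficients. Gough [7] proved convergence of matrix elements for noncommuting coefficients with $\|E_{11}\|<2$, by estimating the Dyson series. Dereziński and De Roeck [5] proved strong convergence for more general reservoirs, with finite-dimensional $\mathfrak h$ and no scattering term. Reese [13] recently treated a general weak coupling limit, with convergence in the sense of correlation functions.

The simplest proof of the full statement known to me is that of [1]. It uses:

- Gregoratti's theorem [8], which identifies the generator of $\Theta_tV(t)$ with a boundary value problem in Fock space;
- a core of pseudo-exponential vectors for that generator;
- estimates on their boundary traces, which give graph convergence;
- the Trotter–Kato theorem.

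It assumes essential self-adjointness of $H_k$. As reported in [1], von Waldenfels [14] obtains a comparable strong resolvent limit in the final chapter of a book that gives a complete resolvent analysis of the generator.

### What is new

The proof below uses none of these four ingredients and no Dyson series. It allows any complex, compactly supported $g\in L^2$ of integral one. It proves the self-adjointness assumed in [1], and it gives the rate $k^{-1/2}$ for matrix elements between smooth exponential vectors.

The idea is to add a bump of width $O(1/k)$, with operator-valued height, to the argument of an exponential vector. This hardly changes the vector, but $P$ produces a large term from each edge of the bump. One edge cancels the creation terms of $B_k$ exactly. The other lies downstream of the interaction, where causality turns it into a scalar.

Adding a small corrector is the perturbed test function method of Kurtz [10], which was applied to quantum stochastic equations in [3]. Exponential vectors with operator-valued arguments appear in [8] and [1], where they have to form a core for the limit generator. Ours converge to ordinary exponential vectors, which only have to be total.

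### Standard facts used

**(F1) Exponential vectors** [11, §§19–20]. The vectors $e(f)$ with $f\in C_c^\infty$ are total. The map $f\mapsto e(f)$ is entire and Lipschitz on bounded sets, and its derivative in the direction $\phi$ is $a^*(\phi)e(f)$. We have $a(\phi)e(f)=\langle\phi,f\rangle e(f)$. Differentiating $e(\theta_tf)$ gives $-iPe(f)=a^*(f')e(f)$ for $f\in W^{1,2}(\mathbb R)$.

**(F2) The Hudson–Parthasarathy equation** [9], [11, §§25–27]. Equation (3) has a unique strongly continuous adapted unitary solution. Its weak form says that, for $u,v\in\mathfrak h$ and $f,h\in C_c^\infty$,
$$\langle u\otimes e(f),V(t)\,v\otimes e(h)\rangle=e^{\langle f,h\rangle}\langle u,m(t)\rangle,$$
where $m$ solves the following ordinary differential equation in $\mathfrak h$:
$$\dot m(s)=\big[G_{00}+h(s)G_{01}+\overline{f(s)}\,(G_{10}+h(s)G_{11})\big]m(s),\qquad m(0)=v.\tag{4}$$

**(F3) The product formula** [12, Theorem VIII.31]. If $P$ and $B$ are self-adjoint and $P+B$ is essentially self-adjoint on $\operatorname{Dom}P\cap\operatorname{Dom}B$, with closure $H$, then $(e^{i\tau P/n}e^{i\tau B/n})^n\to e^{i\tau H}$ strongly.

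## 2. The Hamiltonian for fixed $k$

The first lemma gives a meaning to $e^{-itH_k}$. Its proof is Carleman's classical argument for Jacobi matrices; see [6] for a general criterion of this type.

**Lemma 1.** *Let $Q=P$ or $Q=0$. Then $A=Q+B_k$ is essentially self-adjoint on the finite-particle vectors in $\operatorname{Dom}Q$.*

*Proof.* The operator $A$ is symmetric. Suppose $A^*\psi=\pm i\psi$, and let $\psi_n$ be the $n$-particle component of $\psi$. On the $n$-particle space $Q$ is self-adjoint and $B_k$ is bounded, so $\psi_n\in\operatorname{Dom}Q$. For $\chi_n=\psi_0+\dots+\psi_n$ we therefore have
$$\mp i\|\chi_n\|^2=\langle\psi,A\chi_n\rangle=\langle\chi_n,A\chi_n\rangle+\langle\psi_{n+1},E_{10}a^*(g_k)\psi_n\rangle .$$
Taking imaginary parts gives $\|\chi_n\|^2/\sqrt{n+1}\le\|E_{10}\|\,\|g_k\|\,\|\psi_n\|\,\|\psi_{n+1}\|$. The right side is summable in $n$, and $\|\chi_n\|\to\|\psi\|$. Hence $\psi=0$. ∎

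From now on $H_k$ and $B_k$ denote the closures. If $\psi$ lies in the domain of every term of (1), then pairing with the core of Lemma 1 shows that $\psi\in\operatorname{Dom}H_k^*=\operatorname{Dom}H_k$, and that $H_k$ acts on $\psi$ term by term. In particular, every domain of essential self-adjointness for (1) gives this same operator.

**Lemma 2 (causality).** *Let $\phi\in L^2$ be supported in $(-\infty,-r/k]$, and let $\tau\ge0$. Then $e^{i\tau H_k}(u\otimes e(f))$ is an eigenvector of $a(\phi)$ with eigenvalue $\lambda=\langle\theta_\tau\phi,f\rangle$.*

*Proof.* For $\sigma\ge0$ consider the closed subspace $\mathcal K_\sigma=\ker(a(\theta_\sigma\phi)-\lambda)$. We have $\theta_\sigma\phi\perp g_k$. So in the factorization
$$\mathcal H=\big[\mathfrak h\otimes\Gamma(\mathbb Cg_k)\big]\otimes\Gamma(g_k^\perp),$$
$B_k$ acts on the first factor and $a(\theta_\sigma\phi)$ on the second. Hence $e^{i\delta B_k}$ preserves $\mathcal K_\sigma$. The shift $e^{i\delta P}$ maps $\mathcal K_\sigma$ onto $\mathcal K_{\sigma-\delta}$ for $0\le\delta\le\sigma$. By Lemma 1 and (F3), $e^{i\tau H_k}$ maps $\mathcal K_\tau$ into $\mathcal K_0$. Finally, $u\otimes e(f)\in\mathcal K_\tau$. ∎

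## 3. Proof of the theorem

Fix $u,v\in\mathfrak h$ and $f,h\in C_c^\infty$, and let $m$ solve (4). Write $f_s=\theta_sf$ and $h_s=\theta_sh$. A dot denotes $d/ds$ and a prime denotes $d/dx$. All $O(\cdot)$ bounds are in norm and are uniform in $k\ge1$ and $0\le s\le t\le T$.

**Step 1: the test vector.** Define the bump $w$ and a downstream copy $\tilde g_k$ of $g_k$ by
$$w(x)=\int_x^{x+2r/k}g_k(y)\,dy,\qquad \tilde g_k=\theta_{2r/k}\,g_k .$$
The function $w$ is bounded by $\|g\|_1$ and supported in $[-3r/k,r/k]$. On the support of $g_k$ it equals $\int_x^\infty g_k$. Hence
$$w'=\tilde g_k-g_k,\qquad\langle g_k,w\rangle=\kappa,\qquad\|w\|=O(k^{-1/2}).\tag{5}$$
Put
$$c(s)=\langle g_k,h_s\rangle=h(s)+O(1/k),\qquad X(s)=G_{10}+c(s)G_{11},\qquad Y(s)=G_{00}+c(s)G_{01}.$$
Both $c$ and $\dot c=\langle g_k,h_s'\rangle$ are $O(1)$. By (2),
$$X=-i\big(E_{10}+E_{11}(c+\kappa X)\big),\qquad Y=-i\big(E_{00}+E_{01}(c+\kappa X)\big).\tag{6}$$

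Our test vector is "$e(h_s+Xw)$ applied to $m(s)$", defined by Cauchy's formula. Fix a circle centred at $0$ of radius $1+\sup_{k,s}\|X(s)\|$, and let $\oint$ denote $\frac1{2\pi i}\int dz$ around it. Set
$$\Psi(s)=\oint\mu(s,z)\otimes e(h_s+zw),\qquad\mu(s,z)=(z-X(s))^{-1}m(s).$$
On the circle, $\mu$ and $\dot\mu=(z-X)^{-1}(\dot X\mu+\dot m)$ are $O(1)$, and $e(h_s+zw)=e(h_s)+O(k^{-1/2})$. Also $\oint\mu=m$, and so $\oint\dot\mu=\dot m$. Therefore
$$\Psi=m\otimes e(h_s)+O(k^{-1/2}),\qquad\dot\Psi=a^*(h_s')\Psi+\dot m\otimes e(h_s)+O(k^{-1/2}).\tag{7}$$
Here and below, closed operators pass under $\oint$ because the integrand and its image are continuous in $z$. By (4) we have $\dot m=(Y+\overline{f(s)}X)m+O(1/k)$, so (7) gives
$$\dot\Psi=\big[a^*(h_s')+Y+\overline{f(s)}\,X\big]\Psi+O(k^{-1/2}).\tag{8}$$

**Step 2: the cancellation.** Inserting a factor $z$ in the integral defining $\Psi$ amounts to applying $X$ to $\Psi$, because $(z-X)\mu=m$ and $\oint e(h_s+zw)=0$. So (F1) and (5) give
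$$a(g_k)\Psi=(c+\kappa X)\Psi,\qquad-iP\Psi=\big[a^*(h_s')+a^*(\tilde g_k-g_k)X\big]\Psi .$$
The first identity and (6) give $-iB_k\Psi=[a^*(g_k)X+Y]\Psi$. When we add the second identity, the terms containing $a^*(g_k)$ cancel. Thus $\Psi\in\operatorname{Dom}H_k$ and
$$-iH_k\Psi=\big[a^*(h_s')+Y+a^*(\tilde g_k)X\big]\Psi .$$
Subtracting this from (8), we obtain
$$\dot\Psi+iH_k\Psi=\big[\overline{f(s)}-a^*(\tilde g_k)\big]X\Psi+O(k^{-1/2}).\tag{9}$$

**Step 3: one derivative.** For $0\le s\le t$ let $\xi(s)=e^{i(t-s)H_k}(u\otimes e(f_t))$. Its norm is $\|u\otimes e(f)\|$. Since $\tilde g_k$ is supported in $[-3r/k,-r/k]$, Lemma 2 gives
$$a(\tilde g_k)\xi(s)=\lambda(s)\xi(s),\qquad\lambda(s)=\langle\tilde g_k,f_s\rangle=f(s)+O(1/k).$$
By (9),
$$\frac d{ds}\langle\xi,\Psi\rangle=\langle\xi,\dot\Psi+iH_k\Psi\rangle=\overline{\big(f(s)-\lambda(s)\big)}\,\langle\xi,X\Psi\rangle+O(k^{-1/2})=O(k^{-1/2}).$$
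By (7) and (F2), the values at the two endpoints are
$$\begin{aligned}
\langle\xi(0),\Psi(0)\rangle&=\langle u\otimes e(f),\Theta_{-t}e^{-itH_k}\,v\otimes e(h)\rangle+O(k^{-1/2}),\\
\langle\xi(t),\Psi(t)\rangle&=e^{\langle f,h\rangle}\langle u,m(t)\rangle+O(k^{-1/2})=\langle u\otimes e(f),V(t)\,v\otimes e(h)\rangle+O(k^{-1/2}).
\end{aligned}$$
Hence $D_k(t)=\Theta_{-t}e^{-itH_k}-V(t)$ satisfies
$$\sup_{0\le t\le T}\big|\langle u\otimes e(f),D_k(t)\,v\otimes e(h)\rangle\big|=O(k^{-1/2}).\tag{10}$$

**Step 4: from weak to strong convergence.** The vectors in (10) are total and $\|D_k(t)\|\le2$. So $\sup_{t\le T}|\langle\eta,D_k(t)\Phi\rangle|\to0$ for all $\eta,\Phi\in\mathcal H$. By a finite $\varepsilon$-net, the convergence is uniform for $\eta$ in the compact set $\{V(t)\Phi:0\le t\le T\}$. Both $V(t)$ and $V(t)+D_k(t)$ are unitary, so
$$\big\|(e^{-itH_k}-\Theta_tV(t))\Phi\big\|^2=\|D_k(t)\Phi\|^2=-2\operatorname{Re}\langle V(t)\Phi,D_k(t)\Phi\rangle\longrightarrow0$$
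uniformly on $[0,T]$. ∎

## 4. The other statements of [1]

Nothing in this section is needed for the theorem.

**Graph convergence.** Let $H$ be the self-adjoint operator with $e^{-itH}=\Theta_tV(t)$ for $t\ge0$. This is the Chebotarev–Gregoratti Hamiltonian. Integrating the theorem against $e^{-t}dt$ over $[0,\infty)$ gives $(1+iH_k)^{-1}\to(1+iH)^{-1}$ strongly. For any $\Phi\in\operatorname{Dom}H$, the vectors $\Phi_k=(1+iH_k)^{-1}(1+iH)\Phi$ therefore satisfy $\Phi_k\to\Phi$ and $H_k\Phi_k\to H\Phi$.

**The one-particle theorem** [1, Theorem 5]. Take $E_{11}=E$ and all other $E_{\alpha\beta}=0$. The constants $\kappa_+,\kappa_-$ of [1] are our $\kappa,\bar\kappa$. The one-particle space $L^2(\mathbb R;\mathfrak h)$ reduces $H_k$, which acts there as $i\partial+E|g_k\rangle\langle g_k|$. This space is then also invariant under the limit.

Equation (4) gives $m(t)=\exp\big((S-1)\int_0^t\bar fh\big)v$. Taking the terms of first order in $\bar f$ and $h$ in (F2), we see that $V(t)$ acts on one-particle functions by $S$ on $[0,t]$ and by $1$ elsewhere. Let $M$ be multiplication by $S$ on $(-\infty,0)$ and by $1$ on $(0,\infty)$. Then $\Theta_tV(t)=M\theta_tM^*$ on this space. Its generator is $i\partial$ on
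$$M\,W^{1,2}(\mathbb R;\mathfrak h)=\{\psi\in W^{1,2}(\mathbb R\setminus\{0\};\mathfrak h):\psi(0^-)=S\psi(0^+)\}.$$
So the theorem restricts to [1, Theorem 5], including the case of complex $g$.

**The exponential domain.** Let $\mathcal E$ be the span of the vectors $v\otimes e(f)$ with $f\in C_c^\infty$. As a route to self-adjointness, [1] conjectures that $\mathcal E$ consists of analytic vectors for $H_k$. This fails already when all $E_{\alpha\beta}=0$, because a nonzero analytic vector of $i\partial$ is a real-analytic function and cannot have compact support.

Nevertheless $\mathcal E$ is a core for $H_k$. By Cauchy's formula for $z\mapsto v\otimes e(zf)$, the closure of $H_k|_{\mathcal E}$ has every $v\otimes f^{\otimes n}$ in its domain. These vectors span a dense, shift-invariant subspace of the $n$-particle part of $\operatorname{Dom}P$, which is therefore a core for $P$ on that sector [12, Theorem VIII.11]. Since $B_k$ is bounded on each sector, the domain of the closure contains the core of Lemma 1.
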